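\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\orho}{\overline{\rho}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
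\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Short proofs for the SPDE of the exclusion process]{Short proofs of well-posedness, fluctuations, and large deviations for the stochastic PDE of the exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirr, Fehrman, and Gess showed that the heat equation with correlated conservative noise of strength $\sqrt{\rho(1-\rho)}$ is well posed, and that it has the Gaussian fluctuations and the large deviations of the symmetric simple exclusion process. We give short, self-contained proofs of these results, for the same notion of solution and under the same or weaker hypotheses. One stability estimate yields both uniqueness and existence, a barrier function replaces the Moser iteration, and a change of measure gives both large deviations bounds. No doubling of variables and no compactness of probability laws is used.
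\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the conservative stochastic PDE
\begin{equation}\label{spde}
\dd\rho^\ve=\Delta\rho^\ve\dd t-\sqrt{\ve}\,\nabla\cdot\big(\sigma(\rho^\ve)\circ\dd\xi^K\big)\ \text{ in }\TT^d\times(0,T),\qquad \sigma(r)=\sqrt{r(1-r)},
\end{equation}
with initial data $\rho_0$ in $X=L^2(\TT^d;[0,1])$. Here $\xi^K$ is the projection of an $\R^d$-valued cylindrical Wiener process $\xi$ onto the frequencies $\abs{k}\le K$. Dirr, Fehrman, and Gess \cite{DFG} put \eqref{spde} forward as a continuum description of the symmetric simple exclusion process. The density of that particle system converges to the solution $\orho$ of the heat equation started from $\rho_0$. Its dynamical fluctuations are described by
\begin{equation}\label{ou}
\dd v=\Delta v\dd t-\nabla\cdot(\sigma(\orho)\dd\xi),\qquad v_0=0,
\end{equation}
and its large deviations by the rate function
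\begin{equation}\label{rate}
I_{\rho_0}(u)=\tfrac12\inf\big\{\norm{g}^2_{L^2(\TT^d\times[0,T])}\colon \partial_tu=\Delta u-\nabla\cdot(\sigma(u)g),\ u_0=\rho_0\big\};
\end{equation}
see Ravishankar \cite{Rav} and Kipnis and Landim \cite{KL}. The three main results of \cite{DFG} are that \eqref{spde} is well posed, that its fluctuations converge to \eqref{ou}, and that its rate function is \eqref{rate}. We prove all three, together with the $L^\infty$-estimate of \cite{DFG}.

The obstacle is the It\^o correction, a multiple of $\nabla\cdot(\sigma'(\rho)^2\nabla\rho)$, which is singular where $\rho\in\{0,1\}$. The \emph{stochastic kinetic solutions} of Fehrman and Gess \cite{FG} therefore satisfy the equation only away from the singular values. We work with a single cutoff $\zeta\in C_c^\infty((0,1))$ for which $\sigma^2\abs{\zeta'}$ and $\sigma(1-\zeta)$ are at most a small number $\kappa$. If $S'=\zeta$, then $S(\rho)$ is within $O(\kappa)$ of $\rho$, and it solves an equation with bounded coefficients up to a measure of mass $O(\kappa)$. This is all that we need to know about the singularities.

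\begin{thm*}[cf.\ Theorems~\ref{thm_unique}, \ref{thm_exist}]
For every $\F_0$-measurable, $X$-valued $\rho_0$, equation \eqref{spde} has exactly one stochastic kinetic solution. Any two solutions satisfy, almost surely,
\[\sup_{t\le T}\norm{\rho^1_t-\rho^2_t}_{L^1(\TT^d)}\le\norm{\rho^1_0-\rho^2_0}_{L^1(\TT^d)}.\]
The same holds for every noise that satisfies Assumption~\ref{noise}.
\end{thm*}

This is \cite[Theorems~2.6, 2.15]{DFG}. There, uniqueness is proved by doubling the space and velocity variables. Existence rests on fractional time regularity, tightness in a specially designed metric, and the passage from weak to strong solutions in \cite{FG}. Here we apply It\^o's formula to $S(\rho^1)-S(\rho^2)$. The resulting estimate gives the contraction, and it also shows that the solutions with regularized $\sigma$ form a Cauchy sequence whose gradients converge strongly. The regularized equations need no compactness argument either, because they are monotone in $H^{-1}$.

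\begin{thm*}[cf.\ Theorems~\ref{thm_infty}, \ref{thm_clt}]
Let $M$ and $M'$ be the essential supremum and infimum of $\rho_0$. Then, for $c=c(d,T)$,
\[\E\norm{(\rho^\ve-M)_+}_{L^\infty(\TT^d\times[0,T])}+\E\norm{(M'-\rho^\ve)_+}_{L^\infty(\TT^d\times[0,T])}\le c\,(\ve K^{d+2})^{1/2}.\]
If $\rho_0$ is deterministic and $\delta\le\rho_0\le1-\delta$ for some $\delta\in(0,\frac12)$, then $v^\ve=\ve^{-1/2}(\rho^\ve-\orho)$ satisfies, for $s>\frac d2$, $\eta\in(0,1)$, and $c=c(d,s,T)$,
\[\P\big[\norm{v^\ve-v}_{L^2([0,T];H^{-s})}\ge\eta\big]\le c\eta^{-2}\big(K^{-2}+K^{d-2s}+\ve K^{2d}\log^2(2/\delta)+\delta^{-1}\ve K^{d+2}\big).\]
\end{thm*}

These bounds imply \cite[Theorems~3.9, 3.10, Corollary~3.11]{DFG}. The first is obtained in \cite{DFG} by a Moser iteration. We obtain it in one step, from a function of $\rho^\ve$ that blows up at the level to be excluded. The second is then a computation with Fourier coefficients, and no auxiliary SPDE is needed.

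\begin{thm*}[cf.\ Theorem~\ref{thm_ldp}]
Suppose that $K(\ve)\to\infty$ and that $\ve K(\ve)^{d+2}$ stays bounded as $\ve\to0$. Then the solutions of \eqref{spde} satisfy the large deviations principle on $L^2(\TT^d\times[0,T])$ with the good rate function \eqref{rate}, uniformly over $\rho_0\in X$.
\end{thm*}

This contains \cite[Theorem~4.8]{DFG}, which assumes $\ve K(\ve)^{d+2}\to0$ and uses the criterion of Budhiraja, Dupuis, and Maroulas \cite{BDM}. We keep the solution fixed and change the measure. We then need neither a solution theory for a controlled SPDE nor a measurable solution map, and uniformity in $\rho_0$ requires no separate argument.

Apart from basic functional analysis and It\^o calculus, we use two textbook results: the theorem of Krylov and Rozovskii on monotone equations, and the Gagliardo--Nirenberg inequality. Both are stated where they are applied. No result of \cite{DFG} or \cite{FG} is assumed.

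\subsection{Comments on the literature}
The closest works are \cite{DFG,FG}. From them we take the solution concept, the idea of localizing away from the singular values, the entropy estimate, the use of an $L^\infty$-bound in the central limit theorem, and the proof of Proposition~\ref{skel_unique}. The cancellation \eqref{cancel} also underlies their uniqueness proofs and that of Dareiotis and Gess \cite{DG}. Their approach has been extended by Popat \cite{Pop}, Clini and Fehrman \cite{CF}, and Fehrman and Gess \cite{FG2}, among others. For the Dean--Kawasaki equation, Fehrman \cite{Feh} shortened the compactness step by means of an $H^{-1}$-estimate that makes $\log\rho$ integrable, while keeping the kinetic proof of uniqueness. Several of these works cover degenerate diffusions, other domains, or non-stationary noise, which we do not consider.

Our devices have earlier uses. Comparing renormalizations of two solutions, and proving strong convergence of truncated gradients, are familiar from parabolic equations with $L^1$-data; see Blanchard and Murat \cite{BM}. Logarithmic cutoffs are those of Yamada and Watanabe \cite{YW}. Proofs of It\^o's formula by mollification appear in Krylov \cite{Kry} and in Debussche, Hofmanov\'a, and Vovelle \cite{DHV}. The space $H^{-1}$ is the usual setting for porous media equations, and Turra \cite{Tur} treats these with linear Stratonovich gradient noise. Singular functionals confine solutions of the thin-film equation in Bernis and Friedman \cite{BF}, and of stochastic Allen--Cahn equations in Bertacco, Orrieri, and Scarpa \cite{BOS}.

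The identity between relative entropy and the energy of a drift is due to F\"ollmer \cite{Fol}, and is closely related to the formula of Bou\'e and Dupuis \cite{BD}. For large deviations by relative entropy see Mariani \cite{Mar} and Fathi \cite{Fat}. Ji, Sun, and Wu \cite{JSW} use it for the lower bound for a regularized Dean--Kawasaki equation. The comparison of a solution with the skeleton driven by the same random control is taken from Matoussi, Sabbagh, and Zhang \cite{MSZ}.

\subsection{Organization of the paper}
Section~\ref{sec_wp} treats uniqueness and then existence. Section~\ref{sec_clt} contains the $L^\infty$-estimate and the central limit theorem. Section~\ref{sec_ldp}, on large deviations, is independent of Section~\ref{sec_clt}.

Throughout, $\TT^d=\R^d/\Z^d$ and $T\in(0,\infty)$ is fixed. We abbreviate $\int_{\TT^d}$ to $\int$ and $\int_0^t\int_{\TT^d}$ to $\iint_t$. The inner product of $L^2(\TT^d)$ is $\ip{\cdot}{\cdot}$, and $\norm{\cdot}$ without a subscript is the norm of $L^2(\TT^d\times[0,T])$. The total variation of a measure $\nu$ is $\abs{\nu}$.

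\section{Well-posedness of the equation}\label{sec_wp}

We describe the noise, prove a stability estimate, and deduce uniqueness and existence from it.

\subsection{The noise}
In this section $\ve$ is absorbed into the noise, which we call $W$.

\begin{assumption}\label{noise}
The filtration $(\F_t)$ on $(\Omega,\F,\P)$ is augmented in the usual way. We have $W=\sum_kf_kB^k$, for countably many independent $d$-dimensional $(\F_t)$-Brownian motions $B^k$ and functions $f_k\in C^1(\TT^d)$. The sum $F_1=\sum_kf_k^2$ is a finite constant, and $F_3=\sum_k\abs{\nabla f_k}^2$ is continuous. We set $\Lambda=\max F_3$.
\end{assumption}

Both series converge uniformly by Dini's theorem. Hence $\sum_kf_k\nabla f_k=\frac12\nabla F_1=0$, and
\begin{equation}\label{qv}
\sum\nolimits_k\abs{f_kp+b\nabla f_k}^2=F_1\abs{p}^2+F_3b^2\qquad(p\in\R^d,\ b\in\R).
\end{equation}
The It\^o form of the equation is
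\begin{equation}\label{ito_form}
\dd\rho=\nabla\cdot\big((1+\tfrac{F_1}2\sigma'(\rho)^2)\nabla\rho\big)\dd t-\nabla\cdot(\sigma(\rho)\dd W).
\end{equation}

For \eqref{spde} we use the real orthonormal Fourier basis $e_k(x)=\cos(2\pi k\cdot x)+\sin(2\pi k\cdot x)$, $k\in\Z^d$. It satisfies $e_k^2+e_{-k}^2=2$, $\nabla e_k=2\pi k\,e_{-k}$, and $-\Delta e_k=\lambda_ke_k$ with $\lambda_k=4\pi^2\abs{k}^2$. Let $P_K$ be the orthogonal projection onto the modes $\abs{k}\le K$. We take $\xi=\sum_ke_kB^k$ and $\xi^K=P_K\xi$, with $K\ge1$ and $\ve\in(0,1)$. Then $W=\sqrt\ve\,\xi^K$ satisfies Assumption~\ref{noise}, with
\begin{equation}\label{spectral}
F_1=\ve N_K,\quad F_3=\ve M_K,\quad N_K=\sum_{\abs{k}\le K}1\le cK^d,\quad N_K\le M_K=\sum_{\abs{k}\le K}\lambda_k\le cK^{d+2}.
\end{equation}

\subsection{Stability and uniqueness}
The following is \cite[Definition~2.5]{DFG}, with the kinetic function $\mathbf 1_{\{0<r<\rho\}}$ integrated out. Expressions that contain $\nabla\rho$ are taken to be zero where $\rho\in\{0,1\}$.

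\begin{definition}\label{def_sol}
A \emph{stochastic kinetic solution} of \eqref{ito_form} is a continuous, adapted, $X$-valued process $\rho$, started from $\rho_0$, with the following properties.
\begin{enumerate}[(i)]
\item Almost surely, $\int\rho_t=\int\rho_0$ for all $t$.
\item For every $\delta\in(0,\frac12)$, $(\delta\vee\rho)\wedge(1-\delta)\in L^2(\Omega\times[0,T];H^1)$.
\item There is a random finite measure $q(\mathrm dx,\mathrm dr,\mathrm ds)$ on $\TT^d\times[0,1]\times[0,T]$, whose integrals up to time $t$ against smooth functions of $(x,r)$ are predictable, such that almost surely
\[q\ge\delta_0(r-\rho)\abs{\nabla\rho}^2\qquad\text{and}\qquad D:=\int_{\{0<r<1\}}\sigma(r)^{-2}\dd q<\infty.\]
\item For $\psi\in C_c^\infty(\TT^d\times(0,1))$ and $\Psi(x,r)=\int_0^r\psi(x,r')\dd r'$, almost surely for all $t$,
\begin{equation}\label{kinetic}
\begin{aligned}
\int\Psi(x,\rho_t)={}&\int\Psi(x,\rho_0)-\iint_t\big(1+\tfrac{F_1}2\sigma'(\rho)^2\big)\nabla\rho\cdot(\nabla_x\psi)(x,\rho)\\
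&-\iint_t\psi(x,\rho)\nabla\cdot(\sigma(\rho)\dd W)+\frac12\iint_tF_3\sigma(\rho)^2(\partial_r\psi)(x,\rho)-\int_{\{s\le t\}}\partial_r\psi\dd q.
\end{aligned}
\end{equation}
\end{enumerate}
\end{definition}

Fix $\chi\in C_c^\infty(\R;[0,1])$ with $\chi=1$ on $[-1,1]$ and $\abs{\chi'}\le1$. For $\kappa\in(0,1]$ define
\[\zeta(r)=\zeta_\kappa(r)=\chi\Big(\kappa\log\frac r{1-r}\Big),\qquad S(r)=\int_0^r\zeta.\]
Then $\zeta\in C_c^\infty((0,1))$. The logarithm has derivative $\sigma^{-2}$, and $\sigma^2\le e^{-1/\kappa}\le\kappa^2$ wherever $\zeta\ne1$. Since $\int_0^1\sigma^{-1}=\pi$, this gives
\begin{equation}\label{cutoff}
\sigma^2\abs{\zeta'}\le\kappa,\qquad\sigma(1-\zeta)\le\kappa,\qquad\int_0^1\sigma\abs{\zeta'}\le\pi\kappa,\qquad\int_0^1(1-\zeta)\le\pi\kappa.
\end{equation}
With $\psi=\varphi(x)\zeta(r)$, equation \eqref{kinetic} says that, when tested against $\varphi\in C^\infty(\TT^d)$,
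\begin{equation}\label{renorm}
\dd S(\rho)=\nabla\cdot\big((1+\tfrac{F_1}2\sigma'(\rho)^2)\nabla S(\rho)\big)\dd t-\sigma'(\rho)\nabla S(\rho)\cdot\dd W-(\zeta\sigma)(\rho)\nabla\cdot\dd W+\dd\nu.
\end{equation}
Here $\nu=\frac12F_3(\sigma^2\zeta')(\rho)\dd x\dd t-\int_{r}\zeta'(r)\dd q$ is a measure on $\TT^d\times[0,T]$. By \eqref{cutoff} and (iii),
\begin{equation}\label{small}
\abs{\nu}\le\kappa(D+T\Lambda)\qquad\text{and}\qquad\norm{\nabla\rho/\sigma(\rho)}^2\le D.
\end{equation}
We call a continuous, adapted, $X$-valued process a \emph{$\kappa$-solution} if it satisfies (ii), \eqref{renorm}, and \eqref{small} for some $\nu$ and some finite random variable $D$. A kinetic solution is thus a $\kappa$-solution for every $\kappa$, with the same $D$.

We need It\^o's formula in the presence of a measure.

\begin{lem}\label{lem_ito}
Let $w$ be a continuous adapted process in $L^2(\TT^d)$ that satisfies, when tested against smooth functions,
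\[\dd w=\nabla\cdot J\dd t-p\cdot\dd W-b\,\nabla\cdot\dd W+\dd\nu.\]
Suppose that $J,p,b$ are progressive and that $\norm{\nabla w}+\norm{J}+\norm{p}+\norm{b}+\abs{\nu}<\infty$ almost surely. Let $A\in C^2(\TT^d\times\R)$ have bounded second derivatives, and let primes denote derivatives in its last variable. Then, almost surely for all $t$,
\begin{align*}
\int A(x,w_t)={}&\int A(x,w_0)-\iint_tJ\cdot\nabla[A'(x,w)]+\frac12\iint_tA''(x,w)\big(F_1\abs{p}^2+F_3b^2\big)\\
&-\iint_tA'(x,w)(p\cdot\dd W+b\,\nabla\cdot\dd W)+R_t,
\end{align*}
where $R=0$ if $\nu=0$, and $\abs{R_t}\le\abs{\nu}\sup\abs{A'}$ if $A'$ is bounded.
\end{lem}

\begin{proof}
Let the superscript $h$ denote convolution in $x$ with a smooth probability density at scale $h$. For each $x$, the process $w^h(x)$ is a continuous real semimartingale. The part coming from $\nu$ is continuous and adapted, because all the other terms are, and its variation has integral over $x$ at most $\abs{\nu}$. Apply the scalar It\^o formula to $A(x,w^h(x))$, integrate in $x$, and integrate the term containing $J^h$ by parts. The contribution of $\nu$ obeys the stated bound for every $h$.

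As $h\to0$, almost surely $w^h\to w$ in $C([0,T];L^2)\cap L^2([0,T];H^1)$ and $J^h\to J$ in $L^2$. By \eqref{qv}, the mollifications of $(f_kp+b\nabla f_k)_k$ converge in $L^2(\TT^d\times[0,T];\ell^2)$. Since the second derivatives of $A$ are bounded and continuous, each term other than the contribution of $\nu$ converges in probability, uniformly in $t$, to its counterpart above. Hence that contribution converges too, and its bound persists.
\end{proof}

We apply the lemma to $A_\theta(y)=\sqrt{y^2+\theta^2}-\theta$. This function is convex, $\abs{A_\theta'}\le1$, and
\begin{equation}\label{Atheta}
\abs{y}A''_\theta(y)\le1,\qquad\lim_{\theta\to0}\abs{y}A_\theta''(y)=0\quad\text{for every }y\in\R.
\end{equation}

\begin{prop}\label{prop_stab}
Let $\rho^1,\rho^2$ be $\kappa$-solutions, and put $\overline D=D^1+D^2+2T\Lambda$. There is a random variable $\mathcal M$ with $\E\mathcal M^2\le4\pi^2\kappa^2T\Lambda$ such that, almost surely,
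\begin{equation}\label{stab1}
\sup_{t\le T}\norm{\rho^1_t-\rho^2_t}_{L^1}\le\norm{\rho^1_0-\rho^2_0}_{L^1}+\kappa(\pi+\overline D)+\mathcal M.
\end{equation}
If $\rho^1_0=\rho^2_0$ and $\E\overline D<\infty$, then for a constant $c_\kappa$ depending only on $\kappa$, $F_1$, and $\Lambda$,
\begin{equation}\label{stab2}
\E\norm{\nabla S(\rho^1)-\nabla S(\rho^2)}^2\le3\kappa\E\overline D+c_\kappa\E\iint_T\abs{\rho^1-\rho^2}\big(1+\abs{\nabla\rho^1}\abs{\nabla\rho^2}\big).
\end{equation}
\end{prop}

\begin{proof}
Put $p_i=\nabla S(\rho^i)$. Put $a_i=\sigma'(\rho^i)$ where $\rho^i\in\supp\zeta$, and $a_i=0$ elsewhere. Let
\[w=S(\rho^1)-S(\rho^2),\qquad b=(\zeta\sigma)(\rho^1)-(\zeta\sigma)(\rho^2),\qquad z=\int_{\rho^2}^{\rho^1}\zeta\sigma'.\]
Lemma~\ref{lem_ito} applies to $w$ with $J=\nabla w+\frac{F_1}2(a_1^2p_1-a_2^2p_2)$ and $p=a_1p_1-a_2p_2=\nabla z$. We use the identity
\begin{equation}\label{cancel}
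\abs{a_1p_1-a_2p_2}^2-(p_1-p_2)\cdot(a_1^2p_1-a_2^2p_2)=(a_1-a_2)^2p_1\cdot p_2,
\end{equation}
and we integrate $\nabla z$ by parts in the stochastic integral. The result is
\begin{equation}\label{kato}
\begin{aligned}
\int A_\theta(w_t)+\iint_tA_\theta''(w)\abs{\nabla w}^2\le{}&\int A_\theta(w_0)+\kappa\overline D+\iint_tA''_\theta(w)\,\mathcal E\\
&+\iint_tA_\theta''(w)z\nabla w\cdot\dd W-\iint_tA_\theta'(w)(b-z)\nabla\cdot\dd W,
\end{aligned}
\end{equation}
where $\mathcal E=\frac{F_1}2(a_1-a_2)^2\zeta(\rho^1)\zeta(\rho^2)\nabla\rho^1\cdot\nabla\rho^2+\frac{F_3}2b^2$. We claim that
\begin{equation}\label{errors}
\abs{b-z}\le\pi\kappa,\qquad\abs{z}\le c_\kappa\abs{w},\qquad\abs{\mathcal E}\le c_\kappa\abs{w}\big(1+\abs{\nabla\rho^1}\abs{\nabla\rho^2}\big).
\end{equation}
The first bound follows from $b-z=\int_{\rho^2}^{\rho^1}\sigma\zeta'$ and \eqref{cutoff}. For the others, note that $\abs{f'}\le c_\kappa\zeta$ implies $\abs{f(\rho^1)-f(\rho^2)}\le c_\kappa\abs{w}$. This applies to a primitive of $\zeta\sigma'$, which bounds $z$. It applies to $f=(\zeta\sigma)^2$, which bounds $b^2\le\abs{f(\rho^1)-f(\rho^2)}$. If both $\rho^i$ lie in $\supp\zeta$, it applies to $f=(\sigma'-a_2)^2\zeta^2$ and gives $(a_1-a_2)^2\zeta(\rho^1)^2\le c_\kappa\abs{w}$. The same holds with $\zeta(\rho^2)^2$ by symmetry, and \eqref{errors} follows.

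Let $\theta\to0$ in \eqref{kato}. By \eqref{Atheta}, \eqref{errors}, and dominated convergence, the two terms on the right that contain $A_\theta''$ tend to zero. The last term tends to $-\iint_t\sgn(w)(b-z)\nabla\cdot\dd W$. These limits hold in probability, uniformly in $t$. The limiting martingale has quadratic variation at most $\pi^2\kappa^2T\Lambda$. We let $\mathcal M$ be the supremum of its absolute value, and apply Doob's inequality. Since $\abs{w}\le\abs{\rho^1-\rho^2}\le\abs{w}+\pi\kappa$, we obtain \eqref{stab1}.

For \eqref{stab2}, take expectations in \eqref{kato} with $\theta=1$, and use \eqref{errors} and $\frac13\le A_1''\le1$ on $[-1,1]$.
\end{proof}

\begin{thm}\label{thm_unique}
Under Assumption~\ref{noise}, any two stochastic kinetic solutions almost surely satisfy $\sup_{t\le T}\norm{\rho^1_t-\rho^2_t}_{L^1}\le\norm{\rho^1_0-\rho^2_0}_{L^1}$.
\end{thm}

\begin{proof}
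Let $\kappa\to0$ in \eqref{stab1}. The error terms tend to zero in probability.
\end{proof}

\subsection{Existence}
We use the following case of the theorem of Krylov and Rozovskii \cite{KR}; see \cite[Theorem~4.2.4 and its proof, Theorem~4.2.5]{LR}. Let $V\subset H\subset V^*$ be a Gelfand triple of separable Hilbert spaces, and let $u_0\in L^2(\Omega,\F_0;H)$. Let $\mathcal A\colon V\to V^*$ and $\mathcal B\colon V\to L_2(\ell^2;H)$ be Lipschitz maps that vanish at zero and satisfy
\begin{equation}\label{monotone}
2\ip{\mathcal Au-\mathcal Au'}{u-u'}_{V^*,V}+\norm{\mathcal Bu-\mathcal Bu'}_{L_2(\ell^2;H)}^2\le-\norm{u-u'}_V^2+c\norm{u-u'}_H^2.
\end{equation}
Then $\dd u=\mathcal Au\dd t+\mathcal Bu\dd B$ has an adapted solution in $L^2(\Omega\times[0,T];V)$ started from $u_0$. It is a weak limit in this space of Galerkin approximations, for any orthogonal basis of $H$ whose span is dense in $V$. Moreover, any It\^o process started from $u_0$ is continuous in $H$ if the process, its drift, and its diffusion coefficient are square integrable on $\Omega\times[0,T]$ in $V$, $V^*$, and $L_2(\ell^2;H)$ respectively.

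\begin{lem}\label{lem_reg}
Let $\sigma_n=\zeta_{1/n}\sigma$, extended by zero to $\R$, and let $\rho_0$ be $\F_0$-measurable and $X$-valued. Equation \eqref{ito_form}, with $\sigma_n$ in place of $\sigma$, has an adapted weak solution $\rho^n\in L^2(\Omega\times[0,T];H^1)$ that is continuous in $L^2(\TT^d)$.
\end{lem}

\begin{proof}
Take $V=L^2$ and $H=H^{-1}$, with $\norm{u}_H^2=\ip{u}{(1-\Delta)^{-1}u}$. Let $\beta(r)=r+\frac{F_1}2\int_0^r(\sigma_n')^2$, and set $\mathcal Au=\Delta\beta(u)$ and $\mathcal Bu=(-\nabla(\sigma_n(u)f_k))_k$. By the Cauchy--Schwarz inequality,
\[2(r-r')(\beta(r)-\beta(r'))\ge2(r-r')^2+F_1(\sigma_n(r)-\sigma_n(r'))^2.\]
Since $\norm{\nabla f}_H\le\norm{f}_{L^2}$, the second term of \eqref{monotone} is at most $F_1\norm{\sigma_n(u)-\sigma_n(u')}^2_{L^2}$. The first term equals
\[-2\ip{\beta(u)-\beta(u')}{u-u'}+2\ip{\beta(u)-\beta(u')}{(1-\Delta)^{-1}(u-u')}.\]
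Their sum is at most $-2\norm{u-u'}_V^2+c_n\norm{u-u'}_V\norm{u-u'}_H$. So \eqref{monotone} holds, and a solution exists.

Fourier projections do not increase the $L^2$-norm. By \eqref{qv}, each Fourier--Galerkin approximation $u$ therefore satisfies
\[\frac{\mathrm d}{\mathrm dt}\E\int u^2\le\E\int\Big(-2\beta'(u)\abs{\nabla u}^2+F_1\sigma_n'(u)^2\abs{\nabla u}^2+F_3\sigma_n(u)^2\Big)\le-2\E\int\abs{\nabla u}^2+\Lambda.\]
Hence the weak limit lies in $L^2(\Omega\times[0,T];H^1)$. The continuity statement above, for the triple $H^1\subset L^2\subset H^{-1}$, completes the proof.
\end{proof}

\begin{thm}\label{thm_exist}
Under Assumption~\ref{noise}, there is a stochastic kinetic solution $\rho$ for every $\F_0$-measurable, $X$-valued $\rho_0$. It lies in $L^2(\Omega\times[0,T];H^1)$, one can take $q=\delta_0(r-\rho)\abs{\nabla\rho}^2$, and
\begin{equation}\label{entropy}
\E D=\E\norm{\nabla\rho/\sigma(\rho)}^2\le\log2+\tfrac12T\Lambda.
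\end{equation}
For every $\Phi\in C^2([0,1])$, almost surely for all $t$,
\begin{equation}\label{energy}
\int\Phi(\rho_t)+\iint_t\Phi''(\rho)\abs{\nabla\rho}^2=\int\Phi(\rho_0)+\frac12\iint_tF_3(\sigma^2\Phi'')(\rho)+\iint_t(\sigma\Phi'')(\rho)\nabla\rho\cdot\dd W.
\end{equation}
\end{thm}

\begin{proof}
\textbf{The approximations.} Apply Lemma~\ref{lem_ito} to $\rho^n$, with $\nu=0$. The two terms containing $F_1A''\sigma_n'(\rho^n)^2\abs{\nabla\rho^n}^2$ cancel. Thus $\rho^n$ satisfies \eqref{kinetic} with $\sigma_n$ in place of $\sigma$ and with $q=\delta_0(r-\rho^n)\abs{\nabla\rho^n}^2$. It also satisfies \eqref{energy} with $\sigma_n$, for every $\Phi\in C^2(\R)$ with $\Phi''$ bounded.

The choice $\Phi(r)=r$ gives conservation of mass. A convex $\Phi\ge0$ that vanishes exactly on $[0,1]$ has $\sigma_n\Phi''=0$, and shows that $0\le\rho^n\le1$. Next define $\Phi_\theta$ on $[0,1]$ by
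\begin{equation}\label{Phitheta}
\Phi_\theta''=(\sigma^2+\theta)^{-1},\qquad\Phi_\theta(\tfrac12)=\Phi_\theta'(\tfrac12)=0.
\end{equation}
Then $0\le\Phi_\theta\le\log2$ and $\sigma_n^2\Phi_\theta''\le1$. Taking expectations and letting $\theta\to0$ shows that $D^n=\norm{\nabla\rho^n/\sigma(\rho^n)}^2$ obeys \eqref{entropy}.

\textbf{The Cauchy property.} Fix $\kappa$. For large $n$ we have $\sigma_n=\sigma$ near $\supp\zeta_\kappa$, so $\rho^n$ is a $\kappa$-solution with $D=D^n$. By \eqref{stab1},
\[\limsup_{n,m\to\infty}\E\sup_{t\le T}\norm{\rho^n_t-\rho^m_t}_{L^1}\le c\kappa,\]
where $c$ does not depend on $\kappa$. Since $0\le\rho^n\le1$, the sequence converges in $L^2(\Omega;C([0,T];L^2))$. Its limit $\rho$ is continuous, adapted, and $X$-valued, and it conserves mass.

\textbf{The gradients.} In this step all limits are in $L^2(\Omega\times\TT^d\times[0,T])$. The gradients are bounded there, so $\nabla\rho^m\rightharpoonup\nabla\rho$, and $\abs{\nabla\rho^m}\rightharpoonup G$ for some $G$ along a subsequence. By \eqref{cutoff} we have $\norm{\nabla\rho^n-\nabla S(\rho^n)}^2\le\kappa^2D^n$. Hence \eqref{stab2} gives, for large $n$ and $m$,
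\[\E\norm{\nabla\rho^n-\nabla\rho^m}^2\le c\kappa+c_\kappa\E\iint_T\abs{\rho^n-\rho^m}\big(1+\abs{\nabla\rho^n}\abs{\nabla\rho^m}\big).\]
Let $m\to\infty$ along the subsequence. By dominated convergence, $\abs{\rho^n-\rho^m}\abs{\nabla\rho^n}$ converges strongly, and so
\[\E\norm{\nabla\rho^n-\nabla\rho}^2\le c\kappa+c_\kappa\E\iint_T\abs{\rho^n-\rho}\big(1+\abs{\nabla\rho^n}G\big).\]
The last term vanishes as $n\to\infty$, because $\abs{\rho^n-\rho}G\to0$ strongly. As $\kappa$ is arbitrary, $\nabla\rho^n\to\nabla\rho$ strongly.

\textbf{The limit.} For fixed $\psi$ and large $n$, the coefficients in \eqref{kinetic} are bounded continuous functions of $(x,\rho^n)$ that do not depend on $n$. In \eqref{energy} we have $\sigma_n\to\sigma$ uniformly. Both identities therefore pass to the limit term by term. The integrals against $q=\delta_0(r-\rho)\abs{\nabla\rho}^2$ are continuous and adapted in $t$, hence predictable, and Fatou's lemma gives \eqref{entropy}.
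\end{proof}

\section{The central limit theorem}\label{sec_clt}

We first show that the solution is unlikely to move far from the range of its initial data. Away from $0$ and $1$ it is an ordinary weak solution, and its fluctuations can be computed mode by mode.

\subsection{The $L^\infty$-estimate}
Let $p=2+\frac4d$. The Gagliardo--Nirenberg inequality \cite{Nir} states that
\begin{equation}\label{gn}
\int\abs{U}^p\le c(d)\Big(\int U^2\Big)^{2/d}\int\big(U^2+\abs{\nabla U}^2\big)\qquad(U\in H^1(\TT^d)).
\end{equation}
We use a barrier with a pole of order $d$, because its It\^o term has exactly the power $p$. We write $\norm{\cdot}_\infty$ for the norm of $L^\infty(\TT^d\times[0,T])$.

\begin{thm}\label{thm_infty}
Let $\rho$ be the solution from Theorem~\ref{thm_exist}. Let $m\in[0,1]$ and $a>0$, and let $E\in\F_0$ be an event on which $\rho_0\le m$. Then, for $c=c(d,T)$,
\begin{equation}\label{tail}
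\P\big[E\cap\{\norm{\rho}_\infty>m+2a\}\big]\le c\,(1-m)\Lambda a^{-2}\,\P[E].
\end{equation}
The same statement holds for $1-\rho$. If $M$ and $M'$ are the essential supremum and infimum of $\rho_0$ over $\TT^d$, then
\begin{equation}\label{infty}
\E\norm{(\rho-M)_+}_\infty+\E\norm{(M'-\rho)_+}_\infty\le c\sqrt\Lambda.
\end{equation}
\end{thm}

\begin{proof}
For $n>1$ define $G$ and $h$ on $\R$ by
\[G(y)=\big(1\vee(2-y)_+^{-d/2}\big)\wedge n,\qquad h''(y)=(y_+\wedge1)\,G(y)^p,\qquad h(0)=h'(0)=0.\]
Thus $G=1$ for $y\le1$, $G=n$ for $y\ge2$, and $h=0$ for $y\le0$. On the interval where $1<G<n$, we have $(G')^2=\frac{d^2}4h''$ and $(G^2)''=d(d+1)h''$. There the function $G^2-d(d+1)h$ is affine, with value at most $1$ and slope at most $d$ at $y=1$. To the right of that interval it decreases. Consequently,
\begin{equation}\label{barrier}
\tfrac4{d^2}(G')^2\le h''\le G^p\qquad\text{and}\qquad G^2\le d(d+1)(1+h)\qquad\text{on }\R.
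\end{equation}

Put $\Phi(r)=h(\frac{r-m}a)$, $Y_t=\int\Phi(\rho_t)$, $U=G(\frac{\rho-m}a)$, and $\mu=(1-m)\Lambda a^{-2}$. Since $\sigma^2\le1-m$ wherever $\Phi''\ne0$, \eqref{energy} and \eqref{barrier} show that the drift of $Y$ is at most
\[-\frac4{d^2}\int\abs{\nabla U}^2+\mu\int U^p.\]
On $E$ we have $Y_0=0$. Let $\tau=T\wedge\inf\{t\colon Y_t\ge1\}$. Before $\tau$ we have $\int U^2\le2d(d+1)$ by \eqref{barrier}, so \eqref{gn} gives $\int U^p\le c_1(1+\int\abs{\nabla U}^2)$ with $c_1=c_1(d)$. We may assume that $c_1\mu\le4/d^2$, since otherwise \eqref{tail} is trivial. The drift is then at most $c_1\mu$ before $\tau$, and
\[\P\big[E\cap\{\sup\nolimits_{t\le T}Y_t\ge1\}\big]\le\E[\mathbf 1_EY_\tau]\le c_1\mu T\,\P[E].\]
By \eqref{barrier}, $h\ge\frac{n^2}{d(d+1)}-1$ on $[2,\infty)$. So if $\norm{\rho}_\infty>m+2a$, then $\sup_tY_t\ge1$ for all large $n$, and Fatou's lemma proves \eqref{tail}. The argument applies to $1-\rho$, which satisfies \eqref{energy} with $-W$ in place of $W$.

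Finally, partition $\Omega$ according to the value $m$ of $1\wedge(a\lceil M/a\rceil)$, and sum \eqref{tail}. This gives $\P[\norm{(\rho-M)_+}_\infty>3a]\le1\wedge(c\Lambda a^{-2})$. Integrating over $a$, and doing the same for $1-\rho$, proves \eqref{infty}.
\end{proof}

\subsection{The fluctuations}
From now on $W=\sqrt\ve\,\xi^K$. Fix $s>\frac d2$ and write
\[\norm{u}_{-s}^2=\int_0^T\sum\nolimits_k(1+\lambda_k)^{-s}\ip{u_t}{e_k}^2\dd t\]
for the squared norm of $L^2([0,T];H^{-s})$. For a bounded predictable $f$ and a set $\mathcal J\subset\Z^d$, define the stochastic convolution $Z=Z_{\mathcal J}(f)$ by
\[\ip{Z_t}{e_k}=\sum_{j\in\mathcal J}\int_0^te^{-\lambda_k(t-r)}\ip{f_re_j}{\nabla e_k}\cdot\dd B^j_r.\]
The It\^o isometry and $\nabla e_k=2\pi k\,e_{-k}$ give
\begin{equation}\label{mode}
\E\int_0^T\ip{Z_t}{e_k}^2\dd t\le\frac12\E\int_0^T\sum_{j\in\mathcal J}\ip{f_t}{e_je_{-k}}^2\dd t.
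\end{equation}
Write $Z_{\le K}$ and $Z_{>K}$ when $\mathcal J$ is $\{\abs{j}\le K\}$ or its complement. Parseval's identity, applied in $j$ and in $k$ respectively, yields
\begin{equation}\label{conv}
\E\norm{Z_{\mathcal J}(f)}_{-s}^2\le c\,\E\norm{f}^2\qquad\text{and}\qquad\E\norm{Z_{\le K}(f)}^2\le N_K\,\E\norm{f}^2.
\end{equation}
Testing \eqref{ou} with $e_k$ gives a scalar linear equation, so its solution is $v=Z_{\Z^d}(\sigma(\orho))$.

\begin{thm}\label{thm_clt}
Let $\rho_0\in X$ satisfy $\delta\le\rho_0\le1-\delta$ for some $\delta\in(0,\frac12)$. Let $\rho$ solve \eqref{spde}, and let $v^\ve=\ve^{-1/2}(\rho-\orho)$. There is $c=c(d,s,T)$ such that, for all $\ve,\eta\in(0,1)$ and $K\ge1$,
\begin{equation}\label{clt}
\P\big[\norm{v^\ve-v}_{-s}\ge\eta\big]\le c\eta^{-2}\big(K^{-2}+K^{d-2s}+\ve N_K^2\log^2(2/\delta)+\delta^{-1}\ve M_K\big).
\end{equation}
For $K=\lfloor\ve^{-\alpha}\rfloor$ with $\alpha=\frac1{2(d+2)}$, the right side is at most $c\eta^{-2}\delta^{-1}(\ve^{2\alpha}+\ve^{\alpha(2s-d)})$.
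\end{thm}

\begin{proof}
We may assume that $\ve M_K\le\delta$, and hence that $\ve\le\delta$. Write $\ell=\log(2/\delta)$. Let $\mathcal G$ be the event that $\frac\delta2\le\rho\le1-\frac\delta2$ almost everywhere. By \eqref{tail} with $m=1-\delta$ and $a=\frac\delta4$,
\begin{equation}\label{bad}
\P[\mathcal G^c]\le c\,\delta^{-1}\ve M_K.
\end{equation}

\textbf{The equation on $\mathcal G$.} Choose $\kappa$ so that $\zeta=1$ near $[\frac\delta2,1-\frac\delta2]$. On $\mathcal G$ the difference $S(\rho)-\rho$ is constant, and $\nu=0$ by the formula for $q$ in Theorem~\ref{thm_exist}. Stochastic integrals agree almost surely on any event on which their integrands agree. So on $\mathcal G$ equation \eqref{renorm} becomes
\[\dd\rho=\Delta\big(\rho+\tfrac12\ve N_K\Theta(\rho)\big)\dd t-\sqrt\ve\,\nabla\cdot(\sigma(\rho)\dd\xi^K),\qquad\Theta(r)=\int_{1/2}^r(\sigma')^2.\]
Here $\abs{\Theta(\rho)}\le\ell$, because $\abs{\sigma'}\le1/(2\sigma)$. Solving for each mode gives $v^\ve=Z_{\le K}(\sigma(\rho))+y$ on $\mathcal G$, where
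\[\ip{y_t}{e_k}=-\tfrac12\sqrt\ve N_K\int_0^t\lambda_ke^{-\lambda_k(t-r)}\ip{\Theta(\rho_r)}{e_k}\dd r.\]
The kernel has integral at most one. By Young's convolution inequality we have, on $\mathcal G$,
\begin{equation}\label{split}
v^\ve-v=y+Z_{\le K}\big(\sigma(\rho)-\sigma(\orho)\big)-Z_{>K}(\sigma(\orho)),\qquad\norm{y}_{-s}^2\le\norm{y}^2\le T\ve N_K^2\ell^2.
\end{equation}

\textbf{The low modes of the noise.} The second bound in \eqref{conv} shows that $\E[\mathbf 1_{\mathcal G}\norm{v^\ve}^2]\le c(N_K+\ve N_K^2\ell^2)$. By the maximum principle $\sigma(\orho)^2\ge\frac\delta2$, and $\abs{\sigma(\rho)-\sigma(\orho)}\le\abs{\rho-\orho}/\sigma(\orho)$. Therefore
\begin{equation}\label{low}
\E\norm{\sigma(\rho)-\sigma(\orho)}^2\le T\,\P[\mathcal G^c]+\frac{2\ve}\delta\E\big[\mathbf 1_{\mathcal G}\norm{v^\ve}^2\big]\le c\big(\delta^{-1}\ve M_K+\ve N_K^2\ell^2\big).
\end{equation}
By the first bound in \eqref{conv}, this controls the middle term of \eqref{split}.

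\textbf{The high modes of the noise.} Let $f=\sigma(\orho)$. Estimate \eqref{entropy} with $W=0$ gives $\norm{\nabla f}\le1$. If $\abs{k}\le\frac K2$ and $\abs{j}>K$, then $e_je_{-k}$ contains only frequencies of length greater than $\frac K2$. For such $k$ the right side of \eqref{mode} is at most $\norm{f-P_{K/2}f}^2\le cK^{-2}$. For all other $k$ it is at most $\norm{f}^2\le T$. Summing against $(1+\lambda_k)^{-s}$ gives
\begin{equation}\label{high}
\E\norm{Z_{>K}(\sigma(\orho))}_{-s}^2\le c(K^{-2}+K^{d-2s}).
\end{equation}
Chebyshev's inequality and \eqref{bad}--\eqref{high} prove \eqref{clt}. For the last assertion, \eqref{spectral} gives $\ve N_K^2\le c\ve^{4\alpha}$ and $\ve M_K\le c\ve^{1/2}\le c\ve^{2\alpha}$.
\end{proof}

\section{The large deviations principle}\label{sec_ldp}

In this section the initial data are deterministic, and $K=K(\ve)$ satisfies
\begin{equation}\label{scaling}
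\lim_{\ve\to0}K(\ve)=\infty\qquad\text{and}\qquad\limsup_{\ve\to0}\ve K(\ve)^{d+2}<\infty.
\end{equation}
By \eqref{spectral}, $F_1\to0$ and $\Lambda$ stays bounded. We show that under a change of measure with relative entropy $O(1/\ve)$ the solution almost solves the skeleton equation, and is therefore close to an exact solution. Both large deviations bounds follow.

\subsection{The skeleton equation}
Let $\mathcal U=C([0,T];X)\cap L^2([0,T];H^1)$. For $u\in\mathcal U$, $\rho_0\in X$, and $g\in L^2(\TT^d\times[0,T])^d$, define the residuals
\[R_k(t)=\ip{u_t-\rho_0}{e_k}+\iint_t(\nabla u-\sigma(u)g)\cdot\nabla e_k,\qquad\mathcal R(u,\rho_0,g)=\sum_k2^{-\abs{k}}\Big(1\wedge\sup_{t\le T}\abs{R_k(t)}\Big).\]
We say that $u$ solves the skeleton equation with data $(\rho_0,g)$ if $\mathcal R(u,\rho_0,g)=0$. This is the meaning of the equation in \eqref{rate}, as in \cite[Definition~4.1]{DFG}.

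\begin{prop}\label{skel_unique}
For given data there is at most one solution, and it satisfies $\norm{\nabla u}^2\le1+\norm{g}^2$.
\end{prop}

\begin{proof}
We use Lemma~\ref{lem_ito} without noise. The choice $A(y)=y^2$ gives the bound. If $w=u^1-u^2$ is the difference of two solutions, then $(\sigma(u^1)-\sigma(u^2))^2\le\abs{w}$. By Young's inequality,
\[\int A_\theta(w_t)=\iint_tA_\theta''(w)\Big((\sigma(u^1)-\sigma(u^2))g\cdot\nabla w-\abs{\nabla w}^2\Big)\le\iint_t\abs{w}A_\theta''(w)\abs{g}^2.\]
The right side vanishes as $\theta\to0$, by \eqref{Atheta}.
\end{proof}

\begin{prop}\label{skel_compact}
Suppose that $\rho_0^n\rightharpoonup\rho_0$ and $g^n\rightharpoonup g$ weakly in $L^2$. Let $u^n\in\mathcal U$ satisfy $\sup_n\norm{\nabla u^n}<\infty$ and $\mathcal R(u^n,\rho_0^n,g^n)\to0$. Then there is a solution $u$ with data $(\rho_0,g)$, and $\norm{u^n-u}\to0$.
\end{prop}

\begin{proof}
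For each $k$, the coefficient $\ip{u^n}{e_k}$ is the sum of a function that is bounded in $C^{1/2}([0,T])$ and a residual that tends uniformly to zero. By the Arzel\`a--Ascoli theorem, every coefficient converges uniformly along a common subsequence. Since $\norm{u^n-P_Nu^n}\le N^{-1}\norm{\nabla u^n}$, this subsequence converges strongly in $L^2$ to some $u$. Then $\nabla u^n\rightharpoonup\nabla u$ weakly and $\sigma(u^n)\to\sigma(u)$ strongly, so $u$ satisfies the equation. Its time derivative lies in $L^2([0,T];H^{-1})$, whence $u\in\mathcal U$. By uniqueness the whole sequence converges.
\end{proof}

\subsection{Changes of measure and the large deviations bounds}
Let $\rho^\ve(\rho_0)$ be the solution of \eqref{spde}. For each $\ve$ we may take $(\F_t)$ to be the augmented filtration of $B=(B^k)_{\abs{k}\le K}$. Indeed, the solution for this filtration is also a solution for the original one.

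A \emph{tilt} is a pair $(\Q,g)$ of the following kind. The probability measure $\Q$ is equivalent to $\P$ on $\F_T$, the vector field $g=P_Kg$ is predictable, and
\[\widetilde B^k_t=B^k_t-\ve^{-1/2}\int_0^t\ip{g_r}{e_k}\dd r,\qquad\abs{k}\le K,\]
are independent Brownian motions under $\Q$. Then $\dd W=\dd\widetilde W+g\dd t$, where $\widetilde W=\sqrt\ve\sum_{\abs{k}\le K}e_k\widetilde B^k$. By Girsanov's theorem, every deterministic $g=P_Kg$ in $L^2$ belongs to a tilt, with
\begin{equation}\label{density}
\ve\log\frac{\mathrm d\Q}{\mathrm d\P}=\frac12\norm{g}^2+\sqrt\ve\sum_{\abs{k}\le K}\int_0^T\ip{g_t}{e_k}\cdot\dd\widetilde B^k_t.
\end{equation}

\begin{prop}\label{prop_tilt}
Let $\ve\to0$ along a sequence, let $\rho_0^\ve\in X$, and let $(\Q^\ve,g^\ve)$ be tilts for which $\E_{\Q^\ve}\norm{g^\ve}^2$ is bounded. Put $\rho^\ve=\rho^\ve(\rho_0^\ve)$. Then $\E_{\Q^\ve}\norm{\nabla\rho^\ve}^2$ is bounded, and $\E_{\Q^\ve}\mathcal R(\rho^\ve,\rho_0^\ve,g^\ve)\to0$.
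\end{prop}

\begin{proof}
We drop the superscript $\ve$, and evaluate $\sigma$, $\zeta$, $\Phi_\theta$, and their derivatives at $\rho$. Use \eqref{energy} with the function $\Phi_\theta$ of \eqref{Phitheta}, and substitute $\dd W=\dd\widetilde W+g\dd t$. The new term satisfies $\sigma\Phi_\theta''\nabla\rho\cdot g\le\frac12\Phi_\theta''\abs{\nabla\rho}^2+\frac12\abs{g}^2$. We localize the $\Q$-martingale, take expectations, and let $\theta\to0$. This gives
\[\E_\Q\norm{\nabla\rho}^2\le\E_\Q D\le2\log2+T\Lambda+\E_\Q\norm{g}^2.\]

Next test \eqref{renorm} with $e_k$ and integrate the noise term by parts. With $\widehat S(r)=r-S(r)$, we obtain
\begin{align*}
R_k(t)={}&\ip{\widehat S(\rho_t)-\widehat S(\rho_0)}{e_k}+\iint_t(1-\zeta)(\nabla\rho-\sigma g)\cdot\nabla e_k+\iint_te_k\sigma\zeta'\nabla\rho\cdot g+\iint_te_k\dd\nu\\
&-\frac{F_1}2\iint_t(\sigma')^2\zeta\,\nabla\rho\cdot\nabla e_k+\iint_t\sigma\big(\zeta\nabla e_k+e_k\zeta'\nabla\rho\big)\cdot\dd\widetilde W.
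\end{align*}
By \eqref{cutoff}, both $(1-\zeta)\abs{\nabla\rho}$ and $\sigma\abs{\zeta'}\abs{\nabla\rho}$ are at most $\kappa\abs{\nabla\rho}/\sigma$. Together with \eqref{cutoff} and \eqref{small}, this bounds the first line by $c_k\kappa(1+D+\norm{g}^2)$. In the second line, the first term is bounded by $c_{k,\kappa}F_1\sqrt D$, and the martingale has quadratic variation at most $c_kF_1(1+D)$. Since $F_1\to0$, we conclude that $\limsup_{\ve\to0}\E_\Q\sup_t\abs{R_k(t)}\le c_k\kappa$. Now let $\kappa\to0$.
\end{proof}

\begin{cor}\label{cor_tilt}
For all data $(\rho_0,g)$ the skeleton equation has a unique solution $\Gamma(\rho_0,g)$. The map $\Gamma$ takes weakly convergent sequences to strongly convergent sequences in $L^2(\TT^d\times[0,T])$. In the setting of Proposition~\ref{prop_tilt},
\begin{equation}\label{close}
\Q^\ve\big[\norm{\rho^\ve-\Gamma(\rho_0^\ve,g^\ve)}<\eta\big]\to1\qquad\text{for every }\eta>0.
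\end{equation}
\end{cor}

\begin{proof}
Given $(\rho_0,g)$, apply Proposition~\ref{prop_tilt} to the deterministic fields $P_{K(\ve)}g$. By Markov's inequality we can pick realizations $u^\ve$ of $\rho^\ve(\rho_0)$ with $\norm{\nabla u^\ve}$ bounded and $\mathcal R(u^\ve,\rho_0,P_{K(\ve)}g)\to0$. Proposition~\ref{skel_compact} then provides a solution. The continuity of $\Gamma$ follows from Propositions~\ref{skel_unique} and \ref{skel_compact}.

For all $L,\eta>0$ there is $\theta>0$ such that
\[\norm{\nabla u}+\norm{g}\le L\ \text{ and }\ \mathcal R(u,\rho_0,g)\le\theta\quad\Longrightarrow\quad\norm{u-\Gamma(\rho_0,g)}<\eta.\]
Otherwise, since $X$ is weakly compact, there would be counterexamples $(u^n,\rho_0^n,g^n)$ with weakly convergent data and vanishing residuals. But then $u^n$ and $\Gamma(\rho_0^n,g^n)$ have the same limit, by Proposition~\ref{skel_compact}. Now \eqref{close} follows from Proposition~\ref{prop_tilt} and Markov's inequality.
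\end{proof}

\begin{thm}\label{thm_ldp}
Assume \eqref{scaling}, and let $\mathcal L_{\rho_0}(a)=\{I_{\rho_0}\le a\}$. For every $a\ge0$ and every weakly compact $C\subset X$, the set $\bigcup_{\rho_0\in C}\mathcal L_{\rho_0}(a)$ is compact in $L^2(\TT^d\times[0,T])$. For every $a\ge0$ and $\eta>0$,
\begin{align}
\liminf_{\ve\to0}\ \inf_{\rho_0\in X}\ \inf_{u\in\mathcal L_{\rho_0}(a)}\Big(\ve\log\P\big[\norm{\rho^\ve(\rho_0)-u}<\eta\big]+I_{\rho_0}(u)\Big)&\ge0,\label{lower}\\
\limsup_{\ve\to0}\ \sup_{\rho_0\in X}\ \sup_{0\le b\le a}\Big(\ve\log\P\big[\dist(\rho^\ve(\rho_0),\mathcal L_{\rho_0}(b))\ge\eta\big]+b\Big)&\le0.\label{upper}
\end{align}
In particular, for each $\rho_0\in X$ the family $\rho^\ve(\rho_0)$ satisfies the large deviations principle on $L^2(\TT^d\times[0,T])$ with speed $\ve^{-1}$ and good rate function $I_{\rho_0}$.
\end{thm}

\begin{proof}
By the continuity of $\Gamma$, the infimum in \eqref{rate} is attained whenever it is finite. The union of the level sets is therefore the image under $\Gamma$ of the weakly compact set $C\times\{\norm{g}^2\le2a\}$, so it is compact. It suffices to prove \eqref{lower} and \eqref{upper} along a sequence $\ve\to0$, with $\rho_0$, $u$, and $b$ depending on $\ve$ in an arbitrary way. We suppress this dependence.

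\textbf{The lower bound.} Write $u=\Gamma(\rho_0,g)$ with $\frac12\norm{g}^2=I_{\rho_0}(u)\le a$, and let $\Q$ be the measure \eqref{density} for the field $P_Kg$. Along any subsequence on which $(\rho_0,g)$ converges weakly, $(\rho_0,P_Kg)$ has the same weak limit. Hence $\norm{\Gamma(\rho_0,P_Kg)-u}\to0$. By \eqref{close}, the event $E=\{\norm{\rho^\ve-u}<\eta\}$ satisfies $\Q[E]\to1$. Under $\Q$, the last term of \eqref{density} is centered and has variance at most $2a\ve$. So for each $\gamma>0$ and all small $\ve$,
\[\P[E]\ge e^{-(I_{\rho_0}(u)+\gamma)/\ve}\ \Q\Big[E\cap\Big\{\ve\log\frac{\mathrm d\Q}{\mathrm d\P}\le I_{\rho_0}(u)+\gamma\Big\}\Big]\ge\frac12e^{-(I_{\rho_0}(u)+\gamma)/\ve}.\]

\textbf{The upper bound.} Let $E=\{\dist(\rho^\ve,\mathcal L_{\rho_0}(b))\ge\eta\}$. Suppose that, for some $\gamma>0$, we have $-\ve\log\P[E]\le b-\gamma$ along the sequence. Define $\Q$ by
\[\frac{\mathrm d\Q}{\mathrm d\P}=\ve+(1-\ve)\frac{\mathbf 1_E}{\P[E]}.\]
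Then $\Q[E]\ge1-\ve$, and the density lies between $\ve$ and $1/\P[E]$. By the martingale representation theorem, the density is the stochastic exponential of $\sum_k\int_0^Th^k\cdot\dd B^k$ for some predictable $h$. The two bounds on the density make $h$ square integrable under both measures. By Girsanov's theorem, $\Q$ and $g=\sqrt\ve\sum_ke_kh^k$ form a tilt, and \eqref{density} holds. Taking its expectation gives
\[\tfrac12\E_\Q\norm{g}^2=\ve\,\E_\Q\log\frac{\mathrm d\Q}{\mathrm d\P}\le-\ve\log\P[E]\le b-\gamma.\]
So \eqref{close} applies, and $E\cap\{\norm{\rho^\ve-\Gamma(\rho_0,g)}<\eta\}$ has $\Q$-probability tending to one. On this event $\Gamma(\rho_0,g)\notin\mathcal L_{\rho_0}(b)$, which forces $\frac12\norm{g}^2>b$. Thus $b-\gamma\ge b\,(1-o(1))$, which is impossible because $b\le a$.

Finally, \eqref{lower} gives the lower bound for open sets. If $F$ is closed and $0\le b<\inf_FI_{\rho_0}$, then $F$ has positive distance from the compact set $\mathcal L_{\rho_0}(b)$. So \eqref{upper} gives the upper bound for closed sets.
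\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} F.~Bernis and A.~Friedman, Higher order nonlinear degenerate parabolic equations, \emph{J. Differential Equations} 83 (1990), 179--206.

\bibitem{BOS} F.~Bertacco, C.~Orrieri, and L.~Scarpa, Random separation property for stochastic Allen--Cahn-type equations, arXiv:2110.06544.

\bibitem{BM} D.~Blanchard and F.~Murat, Renormalised solutions of nonlinear parabolic problems with $L^1$ data: existence and uniqueness, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 127 (1997), 1137--1152.

\bibitem{BD} M.~Bou\'e and P.~Dupuis, A variational representation for certain functionals of Brownian motion, \emph{Ann. Probab.} 26 (1998), 1641--1659.

\bibitem{BDM} A.~Budhiraja, P.~Dupuis, and V.~Maroulas, Large deviations for infinite dimensional stochastic dynamical systems, \emph{Ann. Probab.} 36 (2008), 1390--1420.

\bibitem{CF} A.~Clini and B.~Fehrman, A central limit theorem for nonlinear conservative SPDEs, arXiv:2310.19924.

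\bibitem{DG} K.~Dareiotis and B.~Gess, Nonlinear diffusion equations with nonlinear gradient noise, \emph{Electron. J. Probab.} 25 (2020); arXiv:1811.08356.

\bibitem{DHV} A.~Debussche, M.~Hofmanov\'a, and J.~Vovelle, Degenerate parabolic stochastic partial differential equations: quasilinear case, \emph{Ann. Probab.} 44 (2016), 1916--1955.

\bibitem{DFG} N.~Dirr, B.~Fehrman, and B.~Gess, Conservative stochastic PDE and fluctuations of the symmetric simple exclusion process, arXiv:2012.02126 (revised version).

\bibitem{Fat} M.~Fathi, A gradient flow approach to large deviations for diffusion processes, arXiv:1405.3910.

\bibitem{Feh} B.~Fehrman, Stochastic PDEs with correlated, non-stationary Stratonovich noise of Dean--Kawasaki type, arXiv:2504.18370.

\bibitem{FG} B.~Fehrman and B.~Gess, Well-posedness of the Dean--Kawasaki and the nonlinear Dawson--Watanabe equation with correlated noise, \emph{Arch. Ration. Mech. Anal.} 248 (2024), Paper No.~20.

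\bibitem{FG2} B.~Fehrman and B.~Gess, Conservative stochastic PDEs on the whole space, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 14 (2026), 350--388.

\bibitem{Fol} H.~F\"ollmer, An entropy approach to the time reversal of diffusion processes, in \emph{Stochastic Differential Systems}, Lect. Notes Control Inf. Sci. 69, Springer, 1985, 156--163.

\bibitem{JSW} X.~Ji, Y.~Sun, and Z.~Wu, Dean--Kawasaki equation with Biot--Savart and Keller--Segel interactions: existence and large deviations, arXiv:2605.13479.

\bibitem{KL} C.~Kipnis and C.~Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer, 1999.

\bibitem{Kry} N.~V. Krylov, A relatively short proof of It\^o's formula for SPDEs and its applications, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 1 (2013), 152--174.

\bibitem{KR} N.~V. Krylov and B.~L. Rozovskii, Stochastic evolution equations, \emph{J. Soviet Math.} 16 (1981), 1233--1277.

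\bibitem{LR} W.~Liu and M.~R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Springer, 2015.

\bibitem{Mar} M.~Mariani, A $\Gamma$-convergence approach to large deviations, arXiv:1204.0640.

\bibitem{MSZ} A.~Matoussi, W.~Sabbagh, and T.~Zhang, Large deviation principles of obstacle problems for quasilinear stochastic PDEs, \emph{Appl. Math. Optim.} 83 (2021), 849--879.

\bibitem{Nir} L.~Nirenberg, On elliptic partial differential equations, \emph{Ann. Scuola Norm. Sup. Pisa} (3) 13 (1959), 115--162.

\bibitem{Pop} S.~Popat, Well-posedness of the generalised Dean--Kawasaki equation with correlated noise on bounded domains, arXiv:2403.19466.

\bibitem{Rav} K.~Ravishankar, Fluctuations from the hydrodynamical limit for the symmetric simple exclusion in $\Z^d$, \emph{Stochastic Process. Appl.} 42 (1992), 31--37.

\bibitem{Tur} M.~Turra, Existence and extinction in finite time for Stratonovich gradient noise porous media equations, arXiv:1811.10410.

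\bibitem{YW} T.~Yamada and S.~Watanabe, On the uniqueness of solutions of stochastic differential equations, \emph{J. Math. Kyoto Univ.} 11 (1971), 155--167.

\end{thebibliography}

\end{document}
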